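# Martingale solutions of the stochastic compressible Navier–Stokes equations for γ > 9/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct finite energy weak martingale solutions of the isentropic Navier–Stokes system on $\mathbb T^3$ with multiplicative noise for every $\gamma>9/8$. The known stochastic results require $\gamma>3/2$. The noise coefficients need only be continuous. The density lies in $L^{\gamma+\theta}$ for every $\theta<1/3$, which for $\gamma<2$ is new even without noise. The main tool is a determinant inequality for positive tensors that tolerates both an $L^2$ viscous stress and an Itô forcing.

## 1. Introduction

On $\mathcal O=[0,T]\times\mathbb T^3$ we consider
$$
\begin{aligned}
&d\rho+\operatorname{div}m\,dt=0,\qquad m=\rho u,\\
&dm+[\operatorname{div}(m\otimes u)+\nabla (a\rho^\gamma)]\,dt=\mathcal Lu\,dt+\sum_{k}g_k(x,\rho,m)\,dW_k .
\end{aligned}\tag{1.1}
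$$
Here $\mathcal Lu=\nu\Delta u+(\lambda+\nu)\nabla\operatorname{div}u$, with $a,\nu>0$ and $\lambda+\frac23\nu\ge0$. The $W_k$ are independent Wiener processes. Put $\nu_*=\lambda+2\nu>0$ and
$$E(\rho,m)=\int_{\mathbb T^3}\Big(\frac{|m|^2}{2\rho}+\frac{a\rho^\gamma}{\gamma-1}\Big)dx .$$

**Assumption (G).** Each $g_k$ is continuous on $\mathbb T^3\times(0,\infty)\times\mathbb R^3$. For each $x$, the map $(\rho,m)\mapsto g=(g_k)_k$ is continuous into $\ell^2$ on $\{\rho>0\}$. Moreover $g(x,0,0)=0$ and
$$|g(x,\rho,m)|_{\ell^2}^2\le C_g(\rho^2+\rho^{\gamma+1}+|m|^2).\tag{1.2}$$

Following [BH], a *finite energy weak martingale solution* with initial law $\Lambda$ consists of a stochastic basis, Wiener processes $W_k$, and progressively measurable $\rho\ge0$ and $u$ with the following properties.

1. Almost surely $\rho\in C_w([0,T];L^\gamma)$ and $m\in C_w([0,T];L^{2\gamma/(\gamma+1)})$. The law of $(\rho,m)(0)$ is $\Lambda$.
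2. System (1.1), integrated in time, holds in $\mathcal D'(\mathbb T^3)$.
3. For every $b\in C^1[0,\infty)$ that is constant near infinity, with $\tilde b(z)=zb'(z)-b(z)$,
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)+\tilde b(\rho)\operatorname{div}u=0\tag{1.3}$$
holds in the same sense.
4. The norm $\|u\|_{L^2_tH^1_x}$ has all moments, and for every $1\le p<\infty$
$$\mathbb E\Big[\sup_tE(\rho,m)+\iint\big(\nu|\nabla u|^2+(\lambda+\nu)|\operatorname{div}u|^2\big)\Big]^p\le C_p\,\mathbb E\big[1+E(\rho,m)(0)\big]^p.\tag{1.4}$$

Throughout, $\iint$ denotes the integral over $\mathcal O$.

### Previous results

*With noise.* Breit and Hofmanová [BH] proved existence for $\gamma>3/2$. They assume (1.2), $g_k\in C^1$, and a bound on $\nabla_{\rho,m}g$. The theory was developed further in [WW, Sm, BFH] and recently in [Ts]. To my knowledge, all existence results for general data in three dimensions assume $\gamma>3/2$.

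*Without noise.* Lions [Li] and Feireisl, Novotný and Petzeltová [FNP] reached $\gamma>3/2$. Their method gives $\rho\in L^{\gamma+\theta}$ with $\theta$ at most $\frac23\gamma-1$. Two preprints of November 2026 go below this threshold.

- Hong, Peng and Zhu [HPZ] obtain $\gamma>4/3$ on $\mathbb T^3$, with any $\theta<1/6$.
- Liu and Zhang [LZ] obtain $\gamma>9/8$ on $\mathbb R^3$, through a bound on $m$ in $L^2_tH_x^{-1+\alpha}$. Their compactness argument gives a small positive $\theta$.

For inviscid flows, Serre [Se1] obtained $\theta=1/3$.

### The result

**Theorem 1.** *Let $\gamma>9/8$ and assume (G). Let $\Lambda$ be a Borel probability measure on $L^\gamma\times L^{2\gamma/(\gamma+1)}$. Suppose that $\Lambda$-almost surely $\rho\ge0$, $m=0$ on $\{\rho=0\}$, and $M^{-1}\le\int\rho\le M$ for a constant $M$. Suppose also that $\int E^p\,d\Lambda<\infty$ for all $1\le p<\infty$.*

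*Then (1.1) has a finite energy weak martingale solution with initial law $\Lambda$. It satisfies*
$$\mathbb E\iint\rho^{\gamma+\theta}<\infty\quad\text{for every }0\le\theta<\tfrac13,\tag{1.5}$$
*and $m\in L^p(\Omega;L^2(0,T;H^{-1+\alpha}))$ for some $\alpha=\alpha(\gamma)>0$ and all $p<\infty$.*

Three things are new.

- The stochastic threshold drops from $3/2$ to $9/8$. This covers $\gamma=7/5$ and $\gamma=4/3$. No differentiability or Lipschitz condition on $g$ is needed.
- For $\gamma<2$, estimate (1.5) improves the deterministic bounds above. It reaches Serre's inviscid exponent up to the endpoint.
- For $g=0$, the range on the torus extends from $\gamma>4/3$ to $\gamma>9/8$.

The number $9/8$ is the same as in the deterministic whole-space theorem of [LZ]. Nothing is claimed for $\gamma\le9/8$. The lower bound on the mass is not stated in [BH], but is assumed in [BFH, Ts]. Some such condition is needed to control the mean of $u$, as the constant states $\rho=\epsilon$, $|u|=\epsilon^{-1/2}$ show.

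### Method and credit

Testing the space-time tensor of a gas with convex functions is Serre's idea [Se1], and [HPZ] adapted it to viscous flow. From [LZ] I take the plan of deducing compactness from a fractional momentum bound, and of using the momentum equation to control the set where $m$ is large. No result of [HPZ] or [LZ] is used in the proofs.

There are two new ingredients. Section 3 builds a test function by induction on scales, so that viscosity costs only an arbitrarily small power of the scale. This function depends on the whole trajectory and is not adapted, so it cannot be put into an Itô integral. Section 4 provides a pathwise bound for the noise that holds for all test functions simultaneously.

**Notation.** We write $z=(t,x)$, $e=(1,0,0,0)$ and $I_x=I-e\otimes e$. The symbols $D,D^2$ denote space-time derivatives, and $\nabla,\Delta$ spatial ones. For a symmetric $4\times4$ matrix $H$, put $H[w]=w\cdot Hw$, let $H_x$ be its spatial block, and set $\operatorname{tr}_xH=\operatorname{tr}H_x$. The average of $f$ over a set $Q$ is $\langle f\rangle_Q$.

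For $0<r\le1$ let $f_r=e^{r^2\Delta}f$. The kernel $\zeta_r$ of this operator is positive, and $\|\nabla^j\zeta_r\|_{L^p}\le C_jr^{-j-3+3/p}$.

## 2. Approximate solutions

Fix $\beta>\max\{9/2,\gamma\}$. We start from the following result.

**Proposition 2** ([BH, Sections 3–5]). *Let $\gamma>1$ and $\delta>0$. Let the $g_k$ be $C^1$ and satisfy (1.2) and $\sum_k|\nabla_{\rho,m}g_k|^2\le C(1+\rho^{\gamma-1})$. Let the initial data be smooth, with density between two positive deterministic constants and with all moments of the energy finite.*

*Then (1.1) with pressure $P=a\rho^\gamma+\delta\rho^\beta$ has a finite energy weak martingale solution. The energy in (1.4) now includes $\frac{\delta}{\beta-1}\int\rho^\beta$. The constant $C_p$ is independent of $\delta$ and depends on $g$ only through $C_g$.*

This is the last proposition of Section 5 of [BH], with the constant from their Proposition 3.1. Their standing hypothesis $\gamma>3/2$ enters only in their Section 6, where $\delta\to0$.

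We apply Proposition 2 as follows. Let $(\rho_0,m_0)$ have law $\Lambda$, and take the data $((\rho_0)_{1/n},(m_0)_{1/n})$. Mollification preserves the mass and, by Jensen's inequality, does not increase $E$. The mass bounds give deterministic constants with $0<c_n\le(\rho_0)_{1/n}\le C_n$. Choose $\delta_n\to0$ with $\delta_nC_n^\beta\to0$.

Let $0\le\chi_n(\rho,m)\le1$ be smooth, compactly supported in $\{\rho>\frac1{2n}\}$, and equal to $1$ on $\{\frac1n\le\rho\le n,\ |m|\le n\}$. Mollify $\chi_n\cdot(g_1,\dots,g_n,0,\dots)$, keeping the support in $\{\rho>\frac1{2n}\}$ and making a uniform error at most $\frac1{2n}$. This gives smooth compactly supported coefficients $g^n$ with $|g^n|\le|g|+\rho$. Moreover,
$$g^n(x,\rho_n,m_n)\to g(x,\rho,m)\ \text{ in }\ell^2\tag{2.1}$$
whenever $(\rho_n,m_n)\to(\rho,m)$ and either $\rho>0$ or $(\rho,m)=0$.

Let $(\rho_n,u_n)$ be the resulting solutions. Until Section 6 we drop the index $n$, and all constants are independent of $n$. The random variable
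$$\mathcal E=1+\sup_t\int\Big(\frac{|m|^2}{\rho}+P\Big)+\|u\|_{L^2_tH^1_x}^2$$
has all moments bounded.

Only the mean $\bar u$ of $u$ needs comment. Take $K=C(1+\int\rho^\gamma)^{1/(\gamma-1)}$ with $C$ so large that $\int\min(\rho,K)\ge\frac1{2M}$. Then Poincaré's inequality gives $|\bar u|\le2M(\|m\|_1+CK\|\nabla u\|_2)$.

By (1.2),
$$\int\frac{|g|^2}{\rho}\le C\mathcal E,\qquad \big\||g|\big\|_{L^{2\gamma/(\gamma+1)}}\le C\mathcal E.\tag{2.2}$$

## 3. A determinant inequality with viscosity

This section is deterministic.

**Theorem 3.** *Let $A$ be a bounded measurable field of positive semidefinite $4\times4$ matrices on $\mathcal O$, and let $0\le f\in L^1(\mathcal O)$. Extend both periodically to $S=[0,T]\times\mathbb R^3$, and by zero outside $S$. Let $\Theta,B\ge1$ and $0<s<1$. Assume:*

**(A1)** *$A_{00}I_x\preceq\Theta A$ and $\iint\operatorname{tr}A\le B$.*

**(A2)** *For all $\phi\in C^\infty(\mathcal O)$, all $\eta\in(0,1]$, and all bounded measurable $\Gamma$ with $-\Gamma\preceq D^2\phi\preceq\Gamma$,*
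$$\iint A:D^2\phi\le\eta\iint A:\Gamma+B\big(\eta^{-2}\|D\phi\|_\infty+\|\Delta\phi\|_{L^2(\mathcal O)}\big).$$

**(A3)** *$\langle f\rangle_Q\le(\det\langle A\rangle_Q)^{1/3}$ for every ellipsoid $Q$ with centre in $S$ and diameter at most $s$.*

*Then for every $\varepsilon>0$ there is $C=C(\varepsilon,T)$ such that*
$$\iint f\le C\,\Theta^Cs^{-\varepsilon}B^{4/3}.$$

### 3.1 An entropic potential

We use entropic optimal transport in place of the Monge–Ampère equation. Part (i) below is the self-concordance of log-Laplace transforms; compare [BE].

**Lemma 4.** *There are absolute constants $c_0\in(0,\frac14]$ and $C$ with the following property. Let $\hat\mu$ be a probability measure on the closed unit ball $B_1\subset\mathbb R^4$, and let $0<h<1$. Then there is $\Psi\in C^\infty(\mathbb R^4)$ with $\Psi(0)=0$, $|D\Psi|\le1$ and $0\prec K:=D^2\Psi\preceq h^{-1}I$, such that the sets $U_z=\{z':K(z)[z'-z]\le c_0h\}$ satisfy*

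*(i) $\frac12K(z)\preceq K(z')\preceq2K(z)$ for $z'\in U_z$;*

*(ii) $\hat\mu(U_z)\le Ch^2\sqrt{\det K(z)}$.*

*Proof.* Let $dp$ be normalized Lebesgue measure on $B_1$. The Schrödinger system for a positive continuous kernel on a product of compact spaces is solvable [Be]. Hence there are continuous functions $\Psi,\psi$ with
$$e^{\Psi(z)/h}=\int e^{(p\cdot z-\psi(p))/h}dp,\qquad e^{\psi(p)/h}=\int e^{(p\cdot z-\Psi(z))/h}d\hat\mu(z).$$
The first formula defines a smooth $\Psi$ on all of $\mathbb R^4$. Adding opposite constants to $\Psi$ and $\psi$, we arrange $\Psi(0)=0$.

The second formula shows that $\psi$ is convex. So the probability measures $\pi_z=e^{(p\cdot z-\psi(p)-\Psi(z))/h}dp$ are log-concave, and
$$\int\pi_z\,d\hat\mu(z)=dp.\tag{3.1}$$
The mean of $\pi_z$ is $D\Psi(z)$ and its covariance is $hK(z)$. This gives the bounds on $D\Psi$ and $K$.

Let $z'\in U_z$. Then $d\pi_{z'}/d\pi_z=e^X/\int e^Xd\pi_z$, where $X=(p-D\Psi(z))\cdot(z'-z)/h$. Under $\pi_z$, the function $X$ is centred and has variance at most $c_0$.

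By Borell's lemma [Bo], every centred affine function $Y$ of variance one under a log-concave law satisfies $\int e^{|Y|/C}\le2$, with $C$ absolute. For small $c_0$ it follows that
$$\big\|d\pi_{z'}/d\pi_z-1\big\|_{L^2(\pi_z)}\le C\sqrt{c_0}.\tag{3.2}$$
For each such $Y$ we then have $|\int Y^2d\pi_{z'}-1|+|\int Yd\pi_{z'}|\le C\sqrt{c_0}$. This proves (i) if $c_0$ is small.

By Markov's inequality, the ellipsoid $\mathcal P=\{p:(hK(z))^{-1}[p-D\Psi(z)]\le16\}$ has $\pi_z(\mathcal P)\ge\frac34$. By (3.2), $\pi_{z'}(\mathcal P)\ge\frac12$ for all $z'\in U_z$. Now (3.1) gives $\frac12\hat\mu(U_z)\le C|\mathcal P|$, which is (ii). ∎

### 3.2 One refinement step

A *cell* is an ellipsoid $Q=\{z:H[z-z_Q]\le R\}$, together with its data $(z_Q,H,R)$, such that
$$H\succeq I,\qquad H\succeq(\operatorname{tr}_xH)\,e\otimes e .$$
Its *weight* is $w(Q)=|Q|\det H=|B_1|R^2\sqrt{\det H}$. We write $cQ$ for the dilate of $Q$ about its centre.

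For a cell, $\det H=\det H_x\cdot\min_vH[(1,v)]$. The minimum is at least $\operatorname{tr}_xH$, and $\det H_x\ge\frac13\operatorname{tr}_xH$ because $H_x\succeq I$. Therefore
$$(\operatorname{tr}_xH)^2\le3\det H.\tag{3.3}$$
This inequality will control the viscous term.

**Lemma 5.** *Let $Q$ be a cell with data $(z_Q,H,R)$, let $\mu$ be a finite measure, let $F\subset Q$ be a Borel set with $\mu(F)>0$, and let $0<h<1$. Then there are a smooth $\phi$ supported in $2Q$, finitely many cells $Q_i$ with data $(z_i,H_i,R_i)$ and $z_i\in F$, and a Borel partition of $F$ into sets $F_i\subset Q_i$, such that with absolute constants:*

*(a) $\sum_i1_{2Q_i}\le C1_{2Q}$, $R_i\le hR$, and $R_i|H_i|\le CR|H|$;*

*(b) $\mu(F_i)/w(Q_i)\le C\max\{1,\mu(F)/w(Q)\}$;*

*(c) $\sum_iw(Q_i)\le Ch^{-4}\big(|Q|+\mu(F)^{1/4}w(Q)^{3/4}\big)$;*

*(d) $|D\phi|^2\le CR|H|$ and $\pm D^2\phi\preceq Ch^{-1}H1_{2Q}$;*

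*(e) $H_i=G_i+(\operatorname{tr}_xG_i)\,e\otimes e$, where $G_i\succeq0$ and $\sum_iG_i1_{2Q_i}\preceq C_1D^2\phi+C_2H1_{2Q}$.*

*Proof.* Let $Lz=R^{-1/2}H^{1/2}(z-z_Q)$. Apply Lemma 4 to the image under $L$ of $\mu|_F/\mu(F)$. Fix a smooth cutoff $0\le\chi\le1$, supported in $B_2$ and equal to $1$ on $B_{3/2}$. Set
$$\kappa=\min\{1,(\mu(F)/w(Q))^{1/4}\},\qquad \phi=\kappa R\,(\chi\Psi)\circ L,\qquad \tilde K(z)=H^{1/2}K(Lz)H^{1/2}.$$
Since $\Psi$ and $D\Psi$ are bounded on $B_2$,
$$\pm\big(D^2\phi-\kappa\,\chi(Lz)\tilde K\big)\preceq CH1_{2Q}.\tag{3.4}$$
Both estimates in (d) follow from these bounds and $\tilde K\preceq h^{-1}H$.

Define
$$G(z)=\kappa\tilde K(z)+\kappa H+I,\qquad H'(z)=G(z)+(\operatorname{tr}_xG(z))\,e\otimes e,\qquad R'=\tfrac14c_0\kappa hR .$$
Then $(z,H'(z),R')$ defines a cell $Q(z)$. Because $Q$ is a cell,
$$H'(z)\preceq Ch^{-1}(\kappa H+I).\tag{3.5}$$
In particular $R'|H'(z)|\le CR|H|$.

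Let $z\in F$ and $z'\in2Q(z)$. Then $Lz'\in U_{Lz}$ and $|Lz'-Lz|\le\frac12$. Thus $2Q(z)\subset\frac32Q$. By Lemma 4(i), on $2Q(z)$ the forms $G$ and $H'$ stay within a factor $2$ of their values at $z$.

We now use the usual covering argument for slowly varying metrics [Hö, §1.4]. Choose a maximal family of points $z_i\in F$ such that the sets $\frac13Q(z_i)$ are disjoint. It is finite by (3.5). Put $Q_i=Q(z_i)$ and $G_i=G(z_i)$.

For any $z\in F$, the set $\frac13Q(z)$ meets some $\frac13Q_i$. Then $H_i\preceq4H'(z)$, and the triangle inequality gives $z\in Q_i$. So we can partition $F$ into Borel sets $F_i\subset Q_i$.

If a point $z'$ lies in several of the sets $2Q_i$, the corresponding disjoint sets $\frac13Q_i$ lie in $CQ(z')$, and each has volume comparable to $|Q(z')|$. This bounds the overlap and completes (a).

It also gives $\sum_iG_i1_{2Q_i}\preceq CG\,1_{\frac32Q}$. Together with (3.4) and $I\preceq H$, this proves (e).

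Since $H_i\succeq\kappa\tilde K(z_i)$, we have
$$w(Q_i)\ge c\,\kappa^4h^2\,w(Q)\sqrt{\det K(Lz_i)} .$$
Lemma 4(ii) gives $\mu(F_i)\le C\mu(F)h^2\sqrt{\det K(Lz_i)}$. Dividing proves (b).

Finally, all eigenvalues of $H$ are at least $1$, so $\det(\kappa H+I)\le1+15\kappa\det H$. By (a) and (3.5),
$$\sum_iw(Q_i)\le Ch^{-4}\big(|Q|+\kappa\,w(Q)\big),$$
which implies (c). ∎

### 3.3 Proof of Theorem 3

We may assume $\mathcal J:=\iint f>0$. Let $\mu=\mathcal J^{-1}f\,dz$ on $F_0=[0,T]\times[0,1)^3$. Start from the cell $Q_0\supset F_0$ with centre $0$, matrix $\operatorname{diag}(3,1,1,1)$ and $R_0=3T^2+3$.

Fix an integer $J\ge24/\varepsilon$ and define $h$ by $4R_0h^J=s^2$. Constants may now depend on $J$ and $T$, but not on $h$.

Apply Lemma 5 repeatedly, discarding pieces of $\mu$-measure zero. We obtain generations $\mathcal Q_0,\dots,\mathcal Q_J$ of cells, with pieces $F_Q$ and functions $\phi_Q$. In each generation $\sum_Q\mu(F_Q)=1$, and by (a) and (b)
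$$\sum_{Q}1_{2Q}\le C1_{2Q_0},\qquad R_Q|H_Q|\le C,\qquad \mu(F_Q)\le Cw(Q).\tag{3.6}$$
The cells of $\mathcal Q_J$ have centres in $S$ and diameters at most $s$.

Let $w_j=\sum_{Q\in\mathcal Q_j}w(Q)$. By (c) and Hölder's inequality, $w_{j+1}\le Ch^{-4}(1+w_j^{3/4})$. By induction,
$$w_j\le Ch^{-16}\qquad(j\le J).$$
The exponent $16$ does not depend on $j$, and this is the purpose of the factor $\kappa$.

Put $\phi_j=\sum_{Q\in\mathcal Q_j}\phi_Q$. By (d), (3.3) and (3.6),
$$\|D\phi_j\|_\infty\le C,\qquad\|\Delta\phi_j\|_2^2\le Ch^{-2}\sum_{Q\in\mathcal Q_j}|Q|(\operatorname{tr}_xH_Q)^2\le Ch^{-18}.$$

Let $\mathcal C_j=\sum_{Q\in\mathcal Q_j}\int_{2Q}A:H_Q$, so that $\mathcal C_0\le CB$. Apply (A2) with $\eta=h$ to the $x$-periodizations of $\phi_j$ and of $\Gamma=Ch^{-1}\sum_{Q\in\mathcal Q_j}H_Q1_{2Q}$. This gives
$$\int A:D^2\phi_j\le C\mathcal C_j+CBh^{-9}.$$
By (A1), $A_{00}\operatorname{tr}_xG\le\Theta\,A:G$ for every $G\succeq0$. Hence (e) yields
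$$\mathcal C_{j+1}\le(1+\Theta)\Big(C_1\int A:D^2\phi_j+C_2\,\mathcal C_j\Big)\le C\Theta\,(\mathcal C_j+Bh^{-9}).$$
Therefore $\mathcal C_J\le C\Theta^JBh^{-9}$.

For $Q\in\mathcal Q_J$, the arithmetic–geometric mean inequality, (A3) and (3.6) give
$$\int_QA:H_Q\ge4|Q|\big(\det\langle A\rangle_Q\,\det H_Q\big)^{1/4}\ge4\Big(\int_Qf\Big)^{3/4}w(Q)^{1/4}\ge c\,\mathcal J^{3/4}\mu(F_Q).$$
Summing over $Q$ gives $\mathcal J^{3/4}\le C\Theta^JBh^{-9}$. Since $h^{-12}=Cs^{-24/J}\le Cs^{-\varepsilon}$, the theorem follows. ∎

## 4. The noise against non-adapted test functions

Fix $r\in(0,1]$ and set
$$Z(t)=\sum_k\int_0^t(g_k)_r\,dW_k,\qquad \Pi=m\otimes u+P\,\mathrm{Id},\qquad v=m_r/\rho_r .$$
The density $\rho_r$ is bounded below by a positive constant depending on $r$. So $v$ is adapted, continuous in $t$ and smooth in $x$. Almost surely,
$$\partial_t\rho_r+\operatorname{div}(\rho_rv)=0,\qquad\partial_t(m_r-Z)=-\operatorname{div}\Pi_r+\mathcal Lu_r.\tag{4.1}$$

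For $\varphi\in C^1(\mathcal O;\mathbb R^3)$ define, path by path,
$$\mathcal I(\varphi)=\int Z(T)\cdot\varphi(T)\,dx-\iint Z\cdot\partial_t\varphi .$$

**Lemma 6.** *There is a random variable $\mathcal N_1$, with all moments bounded uniformly in $n$ and $r$, such that almost surely*
$$|\mathcal I(\varphi)|\le\eta\iint\rho_r|\partial_t\varphi+v\cdot\nabla\varphi|+\eta^{-2}\mathcal N_1\|\varphi\|_\infty$$
*for all $\varphi\in C^1(\mathcal O;\mathbb R^3)$ and all $\eta\in(0,1]$.*

*Proof.* Let $X_t(\xi)$ be the flow of $v$. It is adapted, and it transports the $\mathcal F_0$-measurable measure $\varpi=\rho_r(0,\xi)\,d\xi$ to $\rho_r(t,x)\,dx$. Put
$$\mathsf b_k(t,\xi)=\frac{(g_k)_r}{\rho_r}(t,X_t(\xi)),\qquad \mathsf y_t(\xi)=\sum_k\int_0^t\mathsf b_k(t',\xi)\,dW_k(t').$$
We take a jointly measurable version of $\mathsf y$ with continuous paths. By Cauchy–Schwarz and (2.2),
$$\int|\mathsf b|^2d\varpi=\int\frac{|g_r|^2}{\rho_r}\le\int\frac{|g|^2}\rho\le C\mathcal E.\tag{4.2}$$

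For deterministic $\varphi$ we have $\mathcal I(\varphi)=\sum_k\int_0^T\big(\int(g_k)_r\cdot\varphi\,dx\big)dW_k$. The process $\varphi(t,X_t(\xi))$ is adapted and $C^1$ in $t$. The stochastic Fubini theorem and integration by parts give
$$\mathcal I(\varphi)=\int\Big[\mathsf y_T\cdot\varphi(T,X_T)-\int_0^T\mathsf y_t\cdot(\partial_t\varphi+v\cdot\nabla\varphi)(t,X_t)\,dt\Big]d\varpi.\tag{4.3}$$
Both sides are almost surely continuous on the separable space $C^1$. Hence (4.3) holds for all $\varphi$ on a single event of probability one.

Fix $\eta$. We discretize each path by level crossings, as in pathwise stochastic integration [Ka]. Let $\tau_0=0$ and $\tau_{i+1}=\inf\{t>\tau_i:|\mathsf y_t-\mathsf y_{\tau_i}|=\eta\}$. Put $\bar{\mathsf y}_t=\mathsf y_{\tau_i}$ on $[\tau_i,\tau_{i+1})$, and let $N(\xi)$ be the number of $i\ge1$ with $\tau_i\le T$.

Then $|\mathsf y-\bar{\mathsf y}|\le\eta$, and $\bar{\mathsf y}$ has total variation $\eta N$. Split $\mathsf y=(\mathsf y-\bar{\mathsf y})+\bar{\mathsf y}$ in (4.3) and sum the second part by parts. With $V_\eta=\eta^2\int N\,d\varpi$, we get
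$$|\mathcal I(\varphi)|\le\eta\iint\rho_r|\partial_t\varphi+v\cdot\nabla\varphi|+(M+\eta^{-1}V_\eta)\|\varphi\|_\infty.\tag{4.4}$$

Itô's formula on each interval $[\tau_i\wedge T,\tau_{i+1}\wedge T]$ gives
$$\eta^2N\le\int_0^T|\mathsf b|^2dt+2\int_0^T(\mathsf y_t-\bar{\mathsf y}_{t-})\cdot d\mathsf y_t .$$
Integrate against $\varpi$ and use stochastic Fubini again:
$$0\le V_\eta\le C\mathcal E+2\sum_k\int_0^T\Big(\int(\mathsf y_t-\bar{\mathsf y}_{t-})\cdot\mathsf b_k\,d\varpi\Big)dW_k.$$
By (4.2), the martingale here has quadratic variation at most $C\mathcal E$. The Burkholder–Davis–Gundy inequality therefore bounds every moment of $V_\eta$, uniformly in $\eta$, $r$ and $n$.

Take $\mathcal N_1=M+4\sum_{j\ge0}2^{-j}V_{2^{-j}}$. Given $\eta$, apply (4.4) with the number $2^{-j}\in(\eta/2,\eta]$. ∎

Now define the mollified space-time tensor
$$A^r=\begin{pmatrix}\rho_r&m_r^{\mathsf T}\\ m_r&\Pi_r\end{pmatrix}+I .$$
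With $V=(1,v)$, the Cauchy–Schwarz and Jensen inequalities give
$$A^r\succeq\rho_rV\otimes V+P_rI_x+I,\qquad P_r\ge a\rho_r^\gamma.\tag{4.5}$$

**Corollary 7.** *Almost surely, $A^r$ satisfies (A2) with $B=C(\mathcal E+\mathcal N_1)$.*

*Proof.* Test the two equations in (4.1) with $\partial_t\phi$ and $\nabla\phi$ respectively, and add:
$$\iint A^r:D^2\phi=\Big[\int(1+\rho_r)\partial_t\phi+m_r\cdot\nabla\phi\Big]_0^T+\nu_*\iint\operatorname{div}u_r\,\Delta\phi-\mathcal I(\nabla\phi).$$
The first two terms are at most $C\mathcal E(\|D\phi\|_\infty+\|\Delta\phi\|_2)$.

If $-\Gamma\preceq D^2\phi\preceq\Gamma$, polarization gives $\omega\cdot D^2\phi\,V\le\frac12(\Gamma[\omega]+\Gamma[V])$ for every vector $\omega$. Take unit spatial vectors $\omega$, and use (4.5) and $\rho_r\le C(1+P_r)$. This yields
$$\rho_r|(\partial_t+v\cdot\nabla)\nabla\phi|\le\tfrac12\rho_r(\operatorname{tr}_x\Gamma+\Gamma[V])\le CA^r:\Gamma .$$
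Now apply Lemma 6 with $\eta/C$ in place of $\eta$. ∎

## 5. Uniform bounds on the momentum and the pressure

Set
$$\vartheta=\frac{8\gamma-9}6>0,\qquad\alpha=\frac{\min\{1,\vartheta\}}{36}.$$

**Proposition 8.** *For all $p<\infty$ and $\varepsilon>0$, uniformly in $n$ and $r\in(0,1]$,*
$$\|m\|_{L^p(\Omega;L^2_tH_x^{-1+\alpha})}\le C_p,\qquad\mathbb E\iint\rho_r^{1/3}P_r\le C_\varepsilon r^{-\varepsilon}.$$

*Proof.* **Step 1: time regularity.** Since $\frac3{2\gamma}<\frac43$, we can fix $q\in(\frac14,\frac12)$ with
$$\tfrac3{2\gamma}+\tfrac{11}6\big(\tfrac12-q\big)\le\tfrac43.$$
The Hilbert norm $\|f\|_{(r)}=\|(1-r^2\Delta)f\|_2$ dominates both $\|f\|_2$ and $c\,r^{3/2}\|f\|_\infty$. Young's inequality and (2.2) give $\sum_k\|(g_k)_r\|_{(r)}^2\le Cr^{-3/\gamma}\mathcal E^2$. By the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion,
$$\|Z(t)-Z(t')\|_{(r)}\le\mathcal N_2\,r^{-3/(2\gamma)}|t-t'|^q,\tag{5.1}$$
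where all moments of $\mathcal N_2$ are bounded uniformly in $n$ and $r$.

Put $\mathcal N=\mathcal E+\mathcal N_1+\mathcal N_2$. We now argue path by path. We write $X\lesssim Y$ if $X\le C\mathcal N^CY$, with $C$ deterministic and independent of $n$ and $r$. It may depend on $\varepsilon$.

Let $\tau=r^{11/6}$ and $\tilde Z(t)=\tau^{-1}\int_{t-\tau}^tZ$, where $Z=0$ for negative times. By the choice of $q$, we have $r^{-3/(2\gamma)}\tau^q\le r^{-5/12}$. Hence
$$r^{3/2}\|Z-\tilde Z\|_\infty\le y_0:=C\mathcal Nr^{-5/12},\qquad\|\partial_t\tilde Z\|_{L^2(\mathcal O)}\lesssim r^{-9/4}.\tag{5.2}$$
We take $C\ge1$, so that $y_0\ge r^{-5/12}\ge1$.

**Step 2: an auxiliary mass at rest.** Put
$$y=r^{3/2}|m_r|,\qquad Y_r=r^2\iint|m_r|^2=r^{-1}\iint y^2<\infty.$$
From $|m_r|^2\le\rho_r\,(|m|^2/\rho)_r$ and $\|m\|_1\lesssim1$ we get
$$y^2\lesssim\rho_r,\qquad\sup_t\int y\,dx\lesssim r^{3/2}.\tag{5.3}$$

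We enlarge the determinant by adding a tensor with controlled divergence, a device used by Serre in [Se2]. Let
$$\tilde m=m_r-Z+\tilde Z,\qquad\sigma=\big(r^{3/2}|\tilde m|-y_0\big)_+^{3/2},\qquad A=A^r+\sigma\,e\otimes e .$$
By (5.2) and (5.3),
$$\sigma\le y^{3/2}\lesssim1+\rho_r,\qquad\sigma\ge(y/3)^{3/2}\ \text{ on }\{y\ge3y_0\}.\tag{5.4}$$

By (4.1), $\partial_t\tilde m=-\operatorname{div}\Pi_r+(\mathcal Lu_r+\partial_t\tilde Z)$. The first term has $L^{4/3}(\mathcal O)$ norm $\lesssim r^{-7/4}$. The second has $L^2(\mathcal O)$ norm $\lesssim r^{-9/4}$. Also $|\partial_t\sigma|\le\frac32r^{3/2}y^{1/2}|\partial_t\tilde m|$. Hölder's inequality therefore gives
$$\iint|\partial_t\sigma|\lesssim r^{3/2}\big((rY_r)^{1/4}r^{-7/4}+r^{3/4}r^{-9/4}\big)=Y_r^{1/4}+1 .$$
Since $\sup_t\int\sigma\lesssim1$, integration by parts gives $\iint\sigma\,\partial_t^2\phi\lesssim(1+Y_r)^{1/4}\|D\phi\|_\infty$.

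Moreover $A_{00}\lesssim1+P_r$, $A\succeq(1+P_r)I_x$ and $A\succeq A^r$. With Corollary 7, this shows that $A$ satisfies (A1) and (A2) with
$$\Theta\lesssim1,\qquad B\lesssim(1+Y_r)^{1/4}.\tag{5.5}$$

By (4.1) and (5.1), the functions $\rho_r$ and $m_r$ are $\frac14$-Hölder continuous on $\mathcal O$ with constant $\lesssim r^{-4}$. So there is $s<\min\{1,T\}$, with $s^{-1}\lesssim r^{-16}$, such that $\rho_r$ and $y$ oscillate by at most $1$ on subsets of $S$ of diameter at most $s$. By central symmetry, every ellipsoid $Q$ as in (A3) has $|Q\cap S|\ge\frac12|Q|$.

**Step 3: the momentum.** Since $A\succeq\sigma\,e\otimes e$, we have $\det A\ge\sigma\det A_x$. By (4.5) and (5.3),
$$\det A_x\ge P_r^2\,\frac{|m_r|^2}{\rho_r}\ge a^2\rho_r^{2\gamma-1}r^{-3}y^2\gtrsim r^{-3}y^{4\gamma}.$$
Because $4\gamma+\frac32=3(2+\vartheta)$, it follows from (5.4) that
$$\det A\gtrsim\big(r^{-1}y^{2+\vartheta}\big)^3\quad\text{on }\{y\ge3y_0\}.$$

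Let $Q$ be as in (A3), and suppose that it meets $\{y\ge4y_0\}$. Then on $Q\cap S$ we have $y\ge3y_0$ and $\sup y\le2\inf y$. By concavity of $\det^{1/4}$,
$$(\det\langle A\rangle_Q)^{1/4}\ge\tfrac12\inf_{Q\cap S}(\det A)^{1/4}.$$
Thus (A3) holds for $f=c\,r^{-1}y^{2+\vartheta}1_{\{y\ge4y_0\}}$, with some $c>0$ satisfying $c^{-1}\lesssim1$. Theorem 3 and (5.5) give
$$r^{-1}\iint_{\{y\ge4y_0\}}y^{2+\vartheta}\lesssim r^{-\varepsilon}(1+Y_r)^{1/3}.$$
On the complement, (5.3) gives $r^{-1}\iint_{\{y<4y_0\}}y^2\lesssim y_0\,r^{1/2}\lesssim r^{1/12}$. Using $y_0\ge r^{-5/12}$, we conclude that
$$Y_r\lesssim r^{1/12}+r^{5\vartheta/12-\varepsilon}(1+Y_r)^{1/3}.$$

Take $\varepsilon=\vartheta/3$. This gives first $Y_r\lesssim1$, and then $Y_r\lesssim r^{3\alpha}$. Hence $\|Y_r\|_{L^p(\Omega)}\le C_pr^{3\alpha}$. By Plancherel's theorem,
$$\|m\|^2_{L^2_tH_x^{-1+\alpha}}\le C\sum_{j\ge0}2^{2\alpha j}\,Y_{2^{-j}},$$
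and the first claim follows.

**Step 4: the pressure.** Now $B\lesssim1$ in (5.5). Let $Q$ be as in (A3), and extend $P_r$ by zero outside $S$. Then $\langle A\rangle_Q\succeq\langle P_r\rangle_QI_x$. Taking the Schur complement of the $00$ entry gives
$$\det\langle A\rangle_Q\ge\langle A_{00}\rangle_Q\langle P_r\rangle_Q^3\ge\tfrac14\sup_{Q\cap S}(1+\rho_r)\;\langle P_r\rangle_Q^3 .$$
So (A3) holds for $f=\frac12\rho_r^{1/3}P_r$. Theorem 3 gives $\iint\rho_r^{1/3}P_r\lesssim r^{-\varepsilon}$, and we take expectations. ∎

The momentum bound controls the high frequencies of the effective viscous flux. This will remove the mollification from the pressure estimate.

**Lemma 9.** *Let $b$ be as in (1.3), and put $\|b\|_*=\sup|b|+\sup|\tilde b|$. For all $t\le T$ and $r\le1$,*
$$\Big|\mathbb E\int_0^t\!\!\int(P-\nu_*\operatorname{div}u)\big(b(\rho)-b(\rho)_r\big)\Big|\le C\|b\|_*\,r^\alpha .$$

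*Proof.* Assume $\|b\|_*=1$, and write $b,\tilde b$ for $b(\rho),\tilde b(\rho)$. For $\ell\le1$, let $k$ be the convolution kernel on $\mathbb R^3$ of $-\int_{\ell^2/4}^{\ell^2}e^{t'\Delta}dt'$. Then
$$\Delta k*b=b_{\ell/2}-b_\ell,\qquad\int|x|^i|\nabla^jk|\,dx\le C_{ij}\,\ell^{2+i-j}.$$

The field $\varphi=\nabla k*b$ is adapted and smooth in $x$, and $|\varphi|\le C\ell$. By (1.3) it is absolutely continuous in $t$ with values in every Sobolev space. Apply Itô's product rule to $\int m\cdot\varphi$. The stochastic integral has mean zero by (2.2), so
$$\mathbb E\int_0^t\!\!\int(P-\nu_*\operatorname{div}u)(b_{\ell/2}-b_\ell)=\mathbb E\Big[\int m\cdot\varphi\Big]_0^t-\mathbb E\int_0^t\!\!\int m\cdot\mathcal R,\tag{5.6}$$
where $\mathcal R=\partial_t\varphi+u\cdot\nabla\varphi$. By (1.3),
$$\mathcal R(x)=\int\nabla^2k(x-x')\,\big(u(x)-u(x')\big)\,b(x')\,dx'-\nabla k*(\tilde b\operatorname{div}u)(x).$$

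The estimate $\|u-u(\cdot-x')\|_2\le|x'|\,\|\nabla u\|_2$ and the kernel bounds give
$$\|\mathcal R\|_2\le C\ell\|\nabla u\|_2,\qquad\|\nabla\mathcal R\|_2\le C\|\nabla u\|_2 .$$
In the second bound the derivative falls on the kernel or on $u(x)$, never on $b$. By interpolation, $\|\mathcal R\|_{H^{1-\alpha}}\le C\ell^\alpha\|\nabla u\|_2$.

By Proposition 8, the right side of (5.6) is $O(\ell^\alpha)$. Sum over $\ell=2^{-j}r$, $j\ge0$, and use dominated convergence. ∎

**Proposition 10.** *For every $0\le\theta<1/3$, we have $\mathbb E\iint P\rho^\theta\le C_\theta$.*

*Proof.* For $N\ge1$ choose $b$ with $1_{[2N,\infty)}\le b\le1_{[N,\infty)}$ and $\|b\|_*\le C$. Put $r'=r/\sqrt2$. Then
$$b(\rho)_{r'}\le\min\{1,\rho_{r'}/N\}\le(\rho_{r'}/N)^{1/3}.$$
By the semigroup property and Proposition 8,
$$\mathbb E\iint P\,b(\rho)_r=\mathbb E\iint P_{r'}\,b(\rho)_{r'}\le C_\varepsilon N^{-1/3}r^{-\varepsilon}.$$
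The mass bound gives $\|b(\rho)\|_{L^2(\mathcal O)}\le CN^{-1/2}$. So Lemma 9 yields
$$\mathbb E\iint_{\{\rho\ge2N\}}P\le C_\varepsilon\big(N^{-1/3}r^{-\varepsilon}+N^{-1/2}+r^\alpha\big).$$
Take $r=N^{-1/\alpha}$ and $\varepsilon<\alpha(\frac13-\theta)$. Multiply by $N^\theta$ and sum over dyadic $N$. ∎

## 6. Proof of Theorem 1

We restore the index $n$. Let $T_1$ be smooth, concave and nondecreasing, with $T_1(z)=z$ on $[0,1]$ and $T_1=2$ on $[3,\infty)$. Put $T_k(z)=kT_1(z/k)$ for $k\in\mathbb N$. Steps 2–4 are Feireisl's argument [Fe, FNP], carried out on $\Omega\times\mathcal O$.

**Step 1: compactness.** By the equations and (2.2), the $C^{1/4}([0,T];H^{-3})$ norms of $\rho_n$, $m_n$ and each $T_k(\rho_n)$ have bounded moments. Hence the following laws are jointly tight:

- those of $\rho_n$, $m_n$ and $T_k(\rho_n)$, $k\in\mathbb N$, in $C([0,T];H^{-4})$;
- that of $u_n$ in $L^2_tH^1_x$ with the weak topology;
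- that of the initial data in $L^\gamma\times L^{2\gamma/(\gamma+1)}$;
- that of the Wiener processes in $C([0,T];\mathbb R^{\mathbb N})$.

Jakubowski's theorem [Ja] states that a tight sequence has an almost surely convergent representation along a subsequence, provided countably many continuous functions separate the points of the space. So we may assume that all these variables are defined on one probability space and converge almost surely.

Denote the limits by $\rho$, $m$, $\overline{T_k}$, $u$ and $W$. The continuity equations and the estimates of Section 5 are properties of the laws, so they persist. The limit has initial law $\Lambda$. Lower semicontinuity gives (1.4), (1.5), the bounds on $u$ and $m$, and hence the weak continuity in time.

Interpolating with the uniform bounds, in particular with Proposition 8, we get
$$m_n\to m,\quad T_k(\rho_n)\to\overline{T_k}\quad\text{in }L^2(\Omega;L^2_tH_x^{-1}),\qquad u_n\rightharpoonup u\quad\text{in }L^2(\Omega;L^2_tH^1_x).\tag{6.1}$$

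From now on, Lebesgue norms and weak limits refer to $\Omega\times\mathcal O$, and we pass to subsequences freely. By (6.1), $T_k(\rho_n)u_n\rightharpoonup\overline{T_k}\,u$. The energy bound gives
$$\mathbb E\sup_t\int|\rho_n-T_k(\rho_n)|+\mathbb E\sup_t\int|\rho-\overline{T_k}|\le Ck^{1-\gamma},\tag{6.2}$$
and $\|m_n-T_k(\rho_n)u_n\|_1\le Ck^{(1-\gamma)/2}$. Letting $n\to\infty$ and then $k\to\infty$ shows that $m=\rho u$.

By Proposition 10, $\delta_n\rho_n^\beta\to0$ in $L^1$, and $P_n$ is bounded in $L^{p_0}$ for some $p_0>1$. So $P_n$ and $a\rho_n^\gamma$ have a common weak limit $\bar p$.

**Step 2: the effective viscous flux.** For fixed $r$ and $k$, $T_k(\rho_n)_r\to(\overline{T_k})_r$ in every $L^p$ with $p<\infty$. Let $n\to\infty$ and then $r\to0$ in Lemma 9. For every $t$ we obtain
$$\lim_n\mathbb E\int_0^t\!\!\int(a\rho_n^\gamma-\nu_*\operatorname{div}u_n)\,T_k(\rho_n)=\mathbb E\int_0^t\!\!\int(\bar p-\nu_*\operatorname{div}u)\,\overline{T_k}.\tag{6.3}$$

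Define
$$J_k(t)=\lim_n\mathbb E\int_0^t\!\!\int\big(T_k(\rho_n)\operatorname{div}u_n-\overline{T_k}\operatorname{div}u\big).$$
By convexity and concavity, $\bar p\ge a\rho^\gamma$ and $\overline{T_k}\le T_k(\rho)$. Also
$$(\rho_n^\gamma-\rho^\gamma)\big(T_k(\rho_n)-T_k(\rho)\big)\ge|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}.$$
With these facts, (6.3) gives
$$a\limsup_n\mathbb E\int_0^t\!\!\int|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}\le\nu_*J_k(t).$$
In particular $J_k(t)\ge0$. On the other hand,
$$J_k(T)=\lim_n\mathbb E\iint\big(T_k(\rho_n)-T_k(\rho)\big)\operatorname{div}(u_n-u)\le C\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_2 .$$
Since $\gamma+1>2$, we conclude that
$$\|\overline{T_k}-T_k(\rho)\|_{\gamma+1}\le\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{\gamma+1}\le C\quad\text{for all }k.\tag{6.4}$$

**Step 3: renormalization.** Let $S_k$ be the weak $L^2$ limit of $\tilde T_k(\rho_n)\operatorname{div}u_n$. Almost surely,
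$$\partial_t\overline{T_k}+\operatorname{div}(\overline{T_k}u)=-S_k,\qquad\overline{T_k}(0)=T_k(\rho(0)).$$
Here $\overline{T_k}$ is bounded and $u\in L^2_tH^1_x$. The DiPerna–Lions lemma [DL] therefore gives $\overline{T_k}\in C([0,T];L^1)$ and, for $b$ as in (1.3),
$$\partial_tb(\overline{T_k})+\operatorname{div}\big(b(\overline{T_k})u\big)+\tilde b(\overline{T_k})\operatorname{div}u=-b'(\overline{T_k})S_k .$$

Suppose $b'=0$ on $[M_b,\infty)$, and let $U_k=\{\overline{T_k}\le M_b\}$. The $L^1$ norm of the right side is at most $C\limsup_n\|\tilde T_k(\rho_n)\|_{L^2(U_k)}$.

We have $|\tilde T_k(z)|\le T_k(z)1_{\{z\ge k\}}$. This gives $\|\tilde T_k(\rho_n)\|_1\le Ck^{1-\gamma}$ and, by (6.4), $\limsup_n\|\tilde T_k(\rho_n)\|_{L^{\gamma+1}(U_k)}\le C$. By interpolation the right side tends to zero in $L^1$ as $k\to\infty$. With (6.2), this proves $\rho\in C([0,T];L^1)$ and (1.3).

**Step 4: strong convergence of the density.** Let $L_k(z)=z\int_1^zT_k(z')z'^{-2}dz'$. Then $\tilde L_k=T_k$, and $L_k$ is affine near infinity. Use (1.3) and conservation of mass for $L_k(\cdot+\epsilon)$, and let $\epsilon\to0$. This gives
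$$\int L_k(\rho(t))-\int L_k(\rho(0))=-\int_0^t\!\!\int T_k(\rho)\operatorname{div}u,$$
and the same identity holds for $(\rho_n,u_n)$. The initial densities converge strongly, so
$$\lim_n\mathbb E\int\big(L_k(\rho_n(t))-L_k(\rho(t))\big)=-J_k(t)+\mathbb E\int_0^t\!\!\int\big(T_k(\rho)-\overline{T_k}\big)\operatorname{div}u\le C\|T_k(\rho)-\overline{T_k}\|_2 .$$
The last norm tends to zero as $k\to\infty$, by (6.2), (6.4) and interpolation.

Since $|L_k(z)-z\log z|\le z\log z\,1_{\{z\ge k\}}$, we obtain for every $t$
$$\limsup_n\mathbb E\int\rho_n\log\rho_n\,(t)\le\mathbb E\int\rho\log\rho\,(t).$$
Also $\rho_n(t)\rightharpoonup\rho(t)$ in $L^\gamma(\Omega\times\mathbb T^3)$. Strict convexity of $z\log z$ gives $\rho_n(t)\to\rho(t)$ in $L^1(\Omega\times\mathbb T^3)$. Hence $\rho_n\to\rho$ in $L^1$. By Proposition 10, $P_n\to a\rho^\gamma$ in $L^1$.

**Step 5: the convective term and the noise coefficient.** By (6.1),
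$$\mathbb E\iint\rho_n|u_n|^2\to\mathbb E\int_0^T\langle m,u\rangle_{H^{-1},H^1}\,dt.$$
We identify this pairing by truncation, as in [LZ]. The bounded fields $u^K=u\min\{1,K/|u|\}$ converge to $u$ in $H^1$. Since $m\in L^1\cap H^{-1}$, mollification gives $\langle m,u^K\rangle=\int\rho u\cdot u^K$. Monotone convergence then gives $\langle m,u\rangle=\int\rho|u|^2$.

By Step 4, $\sqrt{\rho_n}u_n\rightharpoonup\sqrt\rho\,u$ in $L^2$. We have just shown that the norms converge, so the convergence is strong. Consequently
$$m_n\to m,\qquad m_n\otimes u_n\to m\otimes u\qquad\text{in }L^1\text{ and almost everywhere}.$$
By (2.1), (2.2) and Vitali's theorem,
$$g^n(\cdot,\rho_n,m_n)\to g(\cdot,\rho,m)\quad\text{in }L^2\big(\Omega\times(0,T);L^1(\mathbb T^3;\ell^2)\big).$$

**Step 6: the stochastic integral.** We use the method of [BO], as in [BH]. For $\varphi\in C^\infty(\mathbb T^3;\mathbb R^3)$ set
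$$\mathcal M_n(t)=\langle m_n(t)-m_n(0),\varphi\rangle-\int_0^t\big(\langle\Pi_n,\nabla\varphi\rangle+\langle u_n,\mathcal L\varphi\rangle\big).$$
The processes
$$\mathcal M_n,\qquad\mathcal M_n^2-\sum_k\int_0^\cdot\langle g^n_k,\varphi\rangle^2,\qquad\mathcal M_nW^n_k-\int_0^\cdot\langle g_k^n,\varphi\rangle$$
are martingales for the filtration generated by $(\rho_n,m_n,\int_0^\cdot u_n,W^n)$, and $W^n$ is a Wiener process for that filtration. These are again properties of the laws.

By Steps 4 and 5 and the moment bounds, the three processes converge in $L^1(\Omega)$ at each time. Test their increments against bounded continuous functions of finitely many past values, and pass to the limit. The limits are then continuous martingales for the filtration generated by $(\rho,m,\int_0^\cdot u,W)$, and hence for its usual augmentation. In the same way, $W$ is a Wiener process for this filtration. As the time derivative of an adapted process, $u$ has a progressively measurable version.

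Let $\mathcal M$ be the limit of $\mathcal M_n$. The martingale $\mathcal M-\sum_k\int_0^\cdot\langle g_k(\cdot,\rho,m),\varphi\rangle\,dW_k$ has zero quadratic variation, so it vanishes. This is the momentum equation. The continuity equation is linear in $(\rho,m)$ and passes to the limit directly. Theorem 1 is proved. ∎
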